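\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short solution of the Ulam--Hammersley problem\\ for multiset permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a uniform random word in which each of $n$ letters occurs $k=k_n$ times.
Gerin showed that, up to an error $o(\sqrt{nk})$, its longest non-decreasing
subsequence has mean length $2\sqrt{nk}+k$, and its longest increasing subsequence
has mean length $2\sqrt{nk}-k$ when $k\le n$. We give a short self-contained proof
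which treats the two statements together and establishes them in $L^1$. It rests on
the reversibility of a queue, a comparison of three boundary conditions, and moments
of order at most four.
\end{abstract}

\section{Introduction}

Let $S_{k;n}$ be a uniform \emph{$k$-multiset permutation of size $n$}, that is, a
word chosen uniformly among those containing exactly $k$ copies of each of the
letters $1,\dots,n$. For a finite planar set $\mathcal P$ with distinct abscissae,
read the heights of its points from left to right. We write $\cL_<(\mathcal P)$ for
the maximal length of a strictly increasing subsequence of the resulting word, and
$\cL_\le(\mathcal P)$ for the maximal length of a non-decreasing one. The same
notation applies to words.

For $k=1$ the two lengths agree, and finding their asymptotics is the
Ulam--Hammersley problem. The answer, $2\sqrt n$, is due to Logan and Shepp
\cite{LS} and to Vershik and Kerov \cite{VK}. The question for fixed $k$ was raised
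in \cite[Question 4.3]{CDHSY}. Gerin \cite[Theorems 1 and 2]{Gerin} answered it and
allowed $k$ to vary with $n$. We give a new proof of his two theorems, in a slightly
stronger form.

\begin{theo}[Increasing subsequences]\label{th:strict}
For every sequence of integers with $1\le k_n\le n$,
\[
\E\,\Big|\cL_<(S_{k_n;n})-\big(2\sqrt{nk_n}-k_n\big)\Big|=o\big(\sqrt{nk_n}\big).
\]
In particular $\E[\cL_<(S_{k_n;n})]=2\sqrt{nk_n}-k_n+o(\sqrt{nk_n})$.
\end{theo}

\begin{theo}[Non-decreasing subsequences]\label{th:weak}
For every sequence of integers $k_n\ge1$,
\[
\E\,\Big|\cL_\le(S_{k_n;n})-\big(2\sqrt{nk_n}+k_n\big)\Big|=o\big(\sqrt{nk_n}\big).
\]
In particular $\E[\cL_\le(S_{k_n;n})]=2\sqrt{nk_n}+k_n+o(\sqrt{nk_n})$.
\end{theo}

When $k_n/n\to\infty$, the term $2\sqrt{nk_n}$ in Theorem \ref{th:weak} is of second
order, so an estimate with small relative error would not suffice. The proof below
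covers this range without a separate argument.

\paragraph{Strategy and plan.}
Section \ref{sec:small} disposes of small $k$ by merging consecutive letters. Section
\ref{sec:poisson} treats a Poisson model. After adding \emph{sources} and
\emph{sinks} along two sides, the longest length becomes a sum of two random
variables with known laws, and the difficulty is to show that these extra points
contribute little. We take slightly more sources and slightly fewer sinks than is
optimal, and compare this boundary condition with its two neighbours. One comparison
shows that a longest path uses no sink, and the other that it leaves the sources
early. Section \ref{sec:depoisson} returns to multiset permutations by a fourth
moment bound.

\paragraph{Convergence in probability.}
In \cite[Proposition 3]{Gerin} convergence in probability is obtained for two classes
of sequences, which leave out orders such as $k_n\approx\log n$. The $L^1$ estimates
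remove this restriction.

\begin{prop}\label{prop:proba}
For every sequence of integers $k_n\ge 1$ we have
$\cL_\le(S_{k_n;n})/(2\sqrt{nk_n}+k_n)\to1$ in probability. If moreover $k_n\le n$,
then $\cL_<(S_{k_n;n})/(2\sqrt{nk_n}-k_n)\to1$ in probability.
\end{prop}

\paragraph{Relation to earlier work.}
The closest work is \cite{Gerin}. From it we take the Poisson model, the laws of its
sources and sinks, the link with a queue, and the idea of placing $S_{k;n}$ between
two Poisson models. The merging of letters is due to F\'eray and is used in
\cite[Section 5.2]{Gerin} for an intermediate range of $k$; here it handles all
$k<n^{2/3}$, for both lengths.

The probabilistic approach to the Ulam--Hammersley problem goes back to Hammersley
\cite{Ham} and to Aldous and Diaconis \cite{AD}. Sources and sinks come from Cator and
Groeneboom \cite{CG05}. The same authors bound the exit point of a longest path by
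thickening the sources \cite[Section 4]{CG06}, and claim (b) in Section
\ref{sec:three} is their argument. Comparisons of nearby stationary boundary
conditions have since become standard in last-passage percolation, see
\cite{BCS,EGO}. Lemma \ref{lem:burke} is a form of Burke's theorem. We prove it by
Reich's time reversal \cite{Reich}, with the unused services treated as in O'Connell
and Yor \cite{OY}. For words with independent letters, representation theory gives
finer information, namely the limit shape \cite{Biane} and the fluctuations \cite{Joh}.

The simplification lies in how these ideas are combined. Following \cite{BEGG}, the
lower bound in \cite{Gerin} is proved by exponential tail estimates and a union bound
over the possible exit points, on each of the two axes. We replace this with the two
comparisons above, which need only variances. We also avoid the particle dynamics, the
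enumeration of ties for small $k$, the appeal to \cite{LS,VK}, and the use of two
different de-Poissonizations. Beyond basic facts on Poisson processes and reversible
Markov chains, no outside result is used. We do not recover the exponential
concentration bounds that \cite{Gerin} proves for the Poisson model.

\section{Preliminaries: getting rid of small $k$}\label{sec:small}

We write $k=k_n$. Let $(\xi_{i,r})_{i,r\ge1}$ be independent and uniform on $(0,1)$.
We realize all the words $S_{k;n}$ together as the sets
\[
S_{k;n}=\{(\xi_{i,r},i):\ 1\le i\le n,\ 1\le r\le k\}.
\]
By exchangeability, the heights read from left to right form a uniform $k$-multiset
permutation. The points of height $i$ are called \emph{row $i$}. Note that adding one
point to a set increases each of $\cL_<$ and $\cL_\le$ by $0$ or $1$.

\begin{lem}\label{lem:merge}
If Theorems \ref{th:strict} and \ref{th:weak} hold whenever $k_n\ge n^{2/3}$, then
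they hold in general.
\end{lem}

\begin{proof}
An estimate valid along every sequence $(k_n)$ in a given range is valid uniformly
over that range. It therefore remains to treat $k<n^{2/3}$. Put $N=nk$, so that
$k<N^{2/5}$, and let
\[
A=\lceil N^{3/7}/k\rceil,\qquad K=Ak\sim N^{3/7},\qquad
m=\lfloor n/A\rfloor\sim N^{4/7}.
\]
We have $S_{k;mA}\subset S_{k;n}\subset S_{k;(m+1)A}$. The map
$(y,i)\mapsto(y,\lceil i/A\rceil)$ sends the two outer sets to sets $S'$ and $S''$
distributed as $S_{K;m}$ and $S_{K;m+1}$. This map cannot increase $\cL_<$ and cannot
decrease $\cL_\le$. Hence
\[
\cL_<(S')\le\cL_<(S_{k;n})\le\cL_\le(S_{k;n})\le\cL_\le(S'').
\]
For large $n$ we have $(m+1)^{2/3}\le K\le m$, so the hypothesis applies to both ends.
Since $mK\sim N$ and $K=o(\sqrt N)$, both ends equal $2\sqrt N$ up to an error that is
$o(\sqrt N)$ in $L^1$. The same is then true of the two middle terms, and this is the
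claim because $k=o(\sqrt N)$.
\end{proof}

\section{Poissonization: chains with sources and sinks}\label{sec:poisson}

From now on the two problems are treated together, with the following convention.
\begin{center}
\begin{tabular}{llll}
\emph{weak case}: & $\cL=\cL_\le$, & $\pm$ means $+$, & $c=\infty$;\\
\emph{strict case}: & $\cL=\cL_<$, & $\pm$ means $-$, & $c=1$.
\end{tabular}
\end{center}
Let $\Pi_{\lambda,n}$ be the union of $n$ independent Poisson processes of intensity
$\lambda$ on the lines $(0,1)\times\{i\}$, $1\le i\le n$. This section proves the
Poisson version of the two theorems.

\begin{prop}\label{prop:poisson}
Let $\lambda=\lambda_n\ge1$ and $R=\sqrt{n\lambda}$. In the strict case assume that
$\lambda\le(1+o(1))n$. Then
\[
\E\,\big|\cL(\Pi_{\lambda,n})-(2R\pm\lambda)\big|=o(R).
\]
\end{prop}

\subsection{The model with a boundary}

Let $b>0$ be such that $\beta:=b\pm\lambda>0$. Let $\pi_b$ be the law on the integers
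$0\le j\le c$ with $\pi_b(j)$ proportional to $(\lambda/\beta)^j$. It is geometric in
the weak case and Bernoulli in the strict case. In both cases it has mean
$\mu=\lambda/b$ and variance at most $\mu+\mu^2$, and it decreases stochastically as
$b$ increases.

The \emph{model with parameter $b$} consists of three independent families of points:
\begin{itemize}
\item the points of $\Pi_{\lambda,n}$;
\item the \emph{sources}, a Poisson process of intensity $\beta$ on $(0,1)\times\{0\}$;
\item the \emph{sinks}, namely $q_i$ points placed at $(0,i)$ for each $1\le i\le n$,
where the $q_i$ are independent with law $\pi_b$.
\end{itemize}
Almost surely no two points share a positive abscissa. A \emph{chain} is a collection
of these points that can be listed with both coordinates non-decreasing and that has at
most $c$ points on each row $i\ge1$. There is no restriction on row $0$. Let $G$ be the
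maximal size of a chain. The maximal size of a chain inside $\Pi_{\lambda,n}$ is
$\cL(\Pi_{\lambda,n})$.

\subsection{Stationarity}

\begin{lem}\label{lem:burke}
The variable $G-(q_1+\dots+q_n)$ is Poisson with mean $\beta$.
\end{lem}

\begin{proof}
For $0\le y\le 1$ let $H_i(y)$ be the maximal size of a chain in
$[0,y]\times\{0,\dots,i\}$. Then $H_i(0)=q_1+\dots+q_i$ and $H_n(1)=G$. It suffices to
show, by induction on $i$, that $H_i-H_i(0)$ is a Poisson counting process of rate
$\beta$. For $i=0$ this is the definition of the sources.

Let $i\ge1$ and suppose that there is a point with abscissa $y>0$ on one of the rows
$0,\dots,i$. If it is on row $i$, then $H_{i-1}$ does not jump at $y$, and
\[
H_i(y)=\min\{H_i(y^-)+1,\ H_{i-1}(y)+c\}.
\]
Indeed, both terms are upper bounds, and equality is reached by appending the point to
a chain realizing $H_i(y^-)$ if $c=\infty$, or $H_{i-1}(y)$ if $c=1$. If the point is
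on a lower row, a chain in $[0,y]\times\{0,\dots,i\}$ that contains it avoids row $i$,
so
\[
H_i(y)=\max\{H_i(y^-),\ H_{i-1}(y)\}.
\]
Thus $Q=H_i-H_{i-1}$ is a queue with capacity $c$, started from $Q(0)=q_i$. At a point
of row $i$ (an \emph{arrival}) it moves to $\min\{Q+1,c\}$. At a jump of $H_{i-1}$ (a
\emph{service}) it moves to $\max\{Q-1,0\}$. Since $H_{i-1}$ depends only on the lower
rows, the induction hypothesis shows that arrivals and services are independent Poisson
processes of rates $\lambda$ and $\beta$, independent of $q_i$. As
$\lambda\pi_b(j)=\beta\pi_b(j+1)$ for $j<c$, the process $Q$ is a stationary reversible
Markov chain.

Let $U$ and $D$ be the sets of times at which $Q$ steps up and down, and let $W$ be the
set of services that find the queue empty. Then
\[
\{\text{jumps of }H_{i-1}\}=D\cup W,\qquad \{\text{jumps of }H_i\}=U\cup W,
\]
and all these jumps have size one. Given $Q$, the set $W$ is a Poisson process of
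intensity $\beta$ on $\{y:Q(y)=0\}$. (One may draw the services from one Poisson
process while the queue is non-empty and from an independent one while it is empty;
$Q$ does not depend on the latter.) So the law of the pair $(Q,W)$ is invariant under
the reflection $y\mapsto1-y$. This reflection exchanges up-steps and down-steps.
Therefore $U\cup W$ is distributed as the reflection of $D\cup W$, which is a Poisson
process of intensity $\beta$.
\end{proof}

Now fix $t>1$ and take $b=tR$. Under the assumptions of Proposition
\ref{prop:poisson}, $\beta=tR\pm\lambda$ is positive for large $n$. The total number of
sinks has mean $n\mu=R/t$ and variance at most $n\mu+n\mu^2=R/t+\lambda/t^2$. By Lemma
\ref{lem:burke} and the triangle inequality in $L^2$,
\begin{equation}\label{eq:G}
\big\|G-\big(f(t)R\pm\lambda\big)\big\|_2=O\big(\sqrt{R+\lambda}\,\big)=o(R),
\qquad\text{where}\quad f(t)=t+\frac1t=2+\frac{(t-1)^2}{t}.
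\end{equation}
Here we used $R\to\infty$ and $\lambda/R^2=1/n$. Note that $f$ is strictly increasing
on $[1,\infty)$.

\subsection{Three boundary conditions: proof of Proposition \ref{prop:poisson}}
\label{sec:three}

Fix $0<\eps<1/9$. For $j=1,2,3$ let \emph{model $j$} be the model with parameter
$t_jR$, where $t_j=1+j\eps$. Let $B_j$ be its set of sources and $G_j$ its maximal
chain size. We build the three models on the same $\Pi_{\lambda,n}$, in such a way that
the sinks decrease with $j$ and the sources increase with $j$. For the sinks this is
possible by the monotonicity of $\pi_b$. For the sources we superpose independent
Poisson processes to obtain
\[
B_0\subset B_1\subset B_2\subset B_3,
\]
where $B_0$ has intensity $\lambda$ in the weak case and is empty in the strict case.
Thus $B_3\setminus B_2$ has intensity $\eps R$, and $B_2\setminus B_0$ has intensity at
most $t_2R$.

Let $M$ be the maximal size of a chain in $\Pi_{\lambda,n}\cup B_0$. In the strict case
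$M=\cL_<(\Pi_{\lambda,n})$. In the weak case $B_0$ is just one more row, so $M$ is
distributed as $\cL_\le(\Pi_{\lambda,n+1})$. We show that $M$ is close to $G_2$.

Let $X$ be the number of points of $B_3\setminus B_2$ with abscissa at most $9\eps$. It
is Poisson with mean $9\eps^2R$. Together with \eqref{eq:G} this gives, in probability,
\[
\frac{G_2-G_1}{R}\to f(t_2)-f(t_1)>0,\qquad
\frac{G_3-G_2}{R}\to f(t_3)-f(t_2),\qquad
\frac XR\to9\eps^2 .
\]
Since $f(t_3)-f(t_2)<f(t_3)-2<9\eps^2$, the event
\[
\Omega=\{G_1<G_2\}\cap\{G_3<G_2+X\}
\]
has probability tending to $1$. Let $\Gamma$ be a longest chain of model $2$. On
$\Omega$ it has the following two properties.
\begin{itemize}
\item[(a)] \emph{$\Gamma$ contains no sink.} A chain cannot contain both a sink and a
source. So if $\Gamma$ contained a sink, it would contain no source and would be a
chain of model $1$. This would give $G_1\ge G_2$.
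\item[(b)] \emph{Every source in $\Gamma$ has abscissa at most $9\eps$.} Otherwise all
the points of $\Gamma$ above row $0$ would lie to the right of $9\eps$. Adding to
$\Gamma$ the $X$ sources counted above would then produce a chain of model $3$. This
would give $G_3\ge G_2+X$.
\end{itemize}
Deleting from $\Gamma$ its sinks and its sources in $B_2\setminus B_0$ leaves a chain
in $\Pi_{\lambda,n}\cup B_0$. Therefore
\[
0\le G_2-M\le Y+Z\,\mathbf 1_{\Omega^c},
\]
where $Y$ is the number of points of $B_2\setminus B_0$ with abscissa at most $9\eps$,
and $Z$ is the size of $B_2\setminus B_0$ plus the number of sinks of model $2$. We have
$\E[Y]\le9\eps t_2R$. The means and variances given above show that $\|Z\|_2=O(R)$, so
$\E[Z\mathbf 1_{\Omega^c}]=o(R)$ by the Cauchy--Schwarz inequality. Applying
\eqref{eq:G} to $G_2$, we get
\[
\limsup_{n\to\infty}\frac{\E\,|M-(2R\pm\lambda)|}{R}
\le 9\eps t_2+f(t_2)-2\le9\eps(1+2\eps)+4\eps^2 .
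\]
The law of $M$ does not depend on $\eps$, so the left-hand side is zero. This settles
the strict case. In the weak case we apply the result with $n-1$ in place of $n$ and
use $\sqrt{(n-1)\lambda}\sim R$. \qed

\section{Proof of Theorems \ref{th:strict} and \ref{th:weak}: de-Poissonization}
\label{sec:depoisson}

By Lemma \ref{lem:merge} we may assume that $k\ge n^{2/3}$. Put
$\delta=n^{1/4}k^{1/2}$. Then $\delta=o(k)$ and $\delta=o(\sqrt{nk})$. Hence
Proposition \ref{prop:poisson} applies to $\lambda=k-\delta$ and to $\lambda=k+\delta$,
and for both values it gives
\begin{equation}\label{eq:both}
\E\,\big|\cL(\Pi_{\lambda,n})-(2\sqrt{nk}\pm k)\big|=o(\sqrt{nk}).
\end{equation}

Let $\nu'_1,\dots,\nu'_n$ and $\nu''_1,\dots,\nu''_n$ be independent Poisson variables,
independent of the $\xi_{i,r}$, with means $k-\delta$ and $k+\delta$ respectively. We
realize row $i$ of $\Pi_{k-\delta,n}$ as the points $(\xi_{i,r},i)$ with $r\le\nu'_i$,
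and row $i$ of $\Pi_{k+\delta,n}$ as those with $r\le\nu''_i$. Deleting a point lowers
$\cL$ by at most one, so
\begin{equation}\label{eq:sandwich}
\cL(\Pi_{k-\delta,n})-\sum_{i=1}^n(\nu'_i-k)^+
\ \le\ \cL(S_{k;n})\ \le\
\cL(\Pi_{k+\delta,n})+\sum_{i=1}^n(k-\nu''_i)^+ .
\end{equation}
Each summand has the form $(x-\delta)^+$, where $|x|$ is the deviation of a Poisson
variable from its mean. We have $(x-\delta)^+\le x^4/\delta^3$, and a Poisson variable
with mean $\lambda$ has fourth central moment $\lambda+3\lambda^2$. Each of the two
sums therefore has expectation
\[
O(nk^2/\delta^3)=O(\delta)=o(\sqrt{nk}).
\]
With \eqref{eq:both}, this shows that both ends of \eqref{eq:sandwich} are within
$o(\sqrt{nk})$ of $2\sqrt{nk}\pm k$ in $L^1$. Hence so is $\cL(S_{k;n})$. \qed

\section{Conclusion: proof of Proposition \ref{prop:proba}}

We always have $2\sqrt{nk}+k\ge\sqrt{nk}$, and $2\sqrt{nk}-k\ge\sqrt{nk}$ when
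$k\le n$. By Theorems \ref{th:strict} and \ref{th:weak}, the two ratios converge to $1$
in $L^1$, and hence in probability. \qed

\medskip
The range $k\ge n$ left out of Theorem \ref{th:strict} follows by monotonicity. There
$\cL_<(S_{n;n})\le\cL_<(S_{k;n})\le n$, so the case $k=n$ of the theorem gives
$\cL_<(S_{k;n})/n\to1$ in $L^1$.

\end{document}
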